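\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\vp}{\varphi}
\newcommand{\w}{\wedge}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hol}{\operatorname{Hol}}

\title{Complete strong $\G_2$-structures with torsion on
$\R\times S^3\times S^3$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

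\begin{document}
\maketitle

\begin{abstract}
Fino and Fowdar recently found two complete strong $\G_2T$-structures on
$\R\times S^3\times S^3$ with holonomy $\SO(7)$. Each has one cylindrical end,
and the remaining end is asymptotically conical (AC) for the first and
asymptotically locally conical (ALC) for the second. We give a shorter proof of
their theorem. Both structures are obtained from a single scalar ODE, for which
one elementary estimate controls the two ends simultaneously. The holonomy group
and the non-vanishing of the characteristic Ricci tensor are then deduced from
the geometry of the ends, without computing the curvature tensor.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The group $\G_2$ appears in Riemannian geometry both as an exceptional holonomy
group and as the structure group of connections with torsion. A $\G_2$-structure
$\vp$ is called a \emph{$\G_2T$-structure} if it is parallel for a metric
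connection whose torsion is a $3$-form $T_\vp$. Friedrich and Ivanov \cite{FI}
showed that there is at most one such connection, the \emph{characteristic
connection} $\nabla^T$. The structure is \emph{strong} if $dT_\vp=0$.

In \cite{FF2}, Fino and Fowdar constructed what are, to their knowledge, the
first complete strong $\G_2T$-structures that are not locally Riemannian
products. The purpose of this article is to give a simpler proof of their result.

\medskip
\noindent\textbf{Main result} (Fino--Fowdar \cite{FF2})\textbf{.}
\emph{The manifold $\R\times S^3\times S^3$ carries complete strong
$\G_2T$-structures $\vp_1$ and $\vp_2$, invariant under $\SU(2)^3$ and
$\SU(2)^2\times\U(1)$ respectively. For each of them the characteristic torsion
is non-zero and harmonic, the Riemannian holonomy group is $\SO(7)$, the
characteristic Ricci tensor is non-zero, and one end is asymptotically
cylindrical. The other end is AC for $\vp_1$ and ALC for $\vp_2$.}
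\medskip

The proof in \cite{FF2} studies two planar systems separately. For each, it
applies the unstable manifold theorem, finds an invariant region, excludes
bounded orbits, compares the orbit with a barrier curve by Taylor expansion, and
then improves the rate of convergence. The holonomy algebra is obtained from a
curvature computation with computer algebra.

We replace these steps by two observations. First, in suitable variables both
planar systems become the scalar equation
\begin{equation}\label{eq:intro}
 \frac{dq}{ds}=\frac{1}{1+\ee^s}\Big(\frac1q-1-q\Big)
 +\frac{\ee^s}{1+\ee^s}\big(\gamma-(1+\gamma)q\big),
\end{equation}
with $\gamma=\frac12$ for $\vp_1$ and $\gamma=2$ for $\vp_2$. The right-hand side
is a convex combination of two decreasing functions of $q$, each with a zero in
$[\frac13,\frac23]$. Existence, completeness and the asymptotics at both ends
follow quickly from this. Second, a simply connected manifold $\R\times N$ with
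$N$ closed cannot be a Riemannian product if its curvature decays along one end.
Classical theorems of de Rham, Cheeger--Gromoll and Berger then give the
statements on holonomy and Ricci curvature. The precise result is
Theorem~\ref{thm:main}.

The ansatz and its two specialisations are those of \cite{FF2}, and the
$\SU(2)^3$-invariant system goes back to \cite{FF1}. We rederive the equations by
hand and use no result from either paper. Related systems were studied in the
physics literature, partly by numerical methods: see \cite{GM} for
$\SU(2)^3$-invariant $\G_2$-structures with closed torsion, and \cite{CI,HIS} for
heterotic solutions on the conifold. Our variable $q$ is the slope used in the
standard blow-up of an equilibrium, and the trapping argument in
Lemma~\ref{lem:ode} is of a familiar kind, see \cite{HW}.

Section~\ref{sec:ansatz} derives the equations and Section~\ref{sec:scalar}
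solves them. Section~\ref{sec:ends} describes the ends, and
Section~\ref{sec:hol} treats the holonomy and Ricci curvature.

\section{\texorpdfstring{$\G_2T$}{G2T}-structures and the cohomogeneity one ansatz}
\label{sec:ansatz}

We use the following description of the characteristic connection.

\begin{theorem}[Friedrich--Ivanov \cite{FI}]\label{thm:FI}
Let $\vp$ be a $\G_2$-structure with metric $g$, and suppose that
$d{*\vp}=\theta\w*\vp$ for some $1$-form $\theta$. Then $\vp$ is a
$\G_2T$-structure, with
\[
 T_\vp=\tfrac16*(d\vp\w\vp)\,\vp+*(\theta\w\vp-d\vp).
\]
Moreover, for any tangent vector $v$ and orthonormal basis $\{v_a\}$,
\begin{equation}\label{eq:ric}
 \Ric^{\nabla^T}(v,v)=\Ric^g(v,v)-\tfrac14\sum_{a,b}T_\vp(v,v_a,v_b)^2 .
\end{equation}
\end{theorem}

Let $N=S^3\times S^3$ and $M=\R\times N$. Throughout, $(i,j,k)$ is a cyclic
permutation of $(1,2,3)$, and we omit the wedge sign in products of $1$-forms.
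Take a left-invariant co-framing of $N$ with $de^i=-2e^je^k$ and
$de^{i+3}=-2e^{j+3}e^{k+3}$. The forms $\alpha_i=e^i+e^{i+3}$ and
$\beta_i=e^i-e^{i+3}$ satisfy
\begin{equation}\label{eq:structure}
 d\alpha_i=-\alpha_j\alpha_k-\beta_j\beta_k,\qquad
 d\beta_i=-\alpha_j\beta_k-\beta_j\alpha_k .
\end{equation}
Given positive functions $a_i(t),b_i(t)$, put
\[
 \omega=\sum_i a_ib_i\,\beta_i\alpha_i,\qquad
 \Omega^++\ii\,\Omega^-=\bigwedge_{i=1}^3(b_i\beta_i+\ii\,a_i\alpha_i).
\]
These define a $\G_2$-structure on $M$, oriented by $\omega^3\w dt$, with
\begin{equation}\label{eq:ansatz}
 \vp=dt\w\omega+\Omega^+,\qquad *\vp=\tfrac12\omega^2-dt\w\Omega^-,\qquad
 g=dt^2+\sum_i(a_i^2\alpha_i^2+b_i^2\beta_i^2).
\end{equation}
We abbreviate
\[
 w_i=a_ib_i,\qquad P_0=b_1b_2b_3,\quad P_i=b_ia_ja_k,\qquad
 Q_0=a_1a_2a_3,\quad Q_i=a_ib_jb_k .
\]

\begin{proposition}\label{prop:system}
Suppose that, for some function $\lambda(t)$ and for $i=1,2,3$,
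\begin{align}
 (\log P_0)'-\lambda&=\frac{w_1+w_2+w_3}{P_0}-\frac1{Q_0},\label{eq:s1}\\
 (\log P_i)'-\lambda&=\frac{w_j+w_k-w_i}{P_i}+\frac1{Q_i},\label{eq:s2}\\
 (\log w_jw_k)'-\lambda&=\frac{Q_0+Q_j+Q_k-Q_i}{w_jw_k}.\label{eq:s3}
\end{align}
Then $\vp$ is a $\G_2T$-structure whose torsion is the closed and co-closed form
$T=-4(e^{123}+e^{456})$.
\end{proposition}

\begin{proof}
Consider the monomials
\[
 \sigma_0=\beta_1\beta_2\beta_3,\quad \sigma_i=\beta_i\alpha_j\alpha_k,\qquad
 \hat\sigma_0=\alpha_1\alpha_2\alpha_3,\quad
 \hat\sigma_i=\alpha_i\beta_j\beta_k,\qquad
 \mu_i=\beta_j\alpha_j\beta_k\alpha_k .
\]
With $n$ running from $0$ to $3$, we have $T=-\sum_n\hat\sigma_n$ and
\[
 \Omega^+=P_0\sigma_0-\sum_iP_i\sigma_i,\qquad
 \Omega^-=-Q_0\hat\sigma_0+\sum_iQ_i\hat\sigma_i,\qquad
 \tfrac12\omega^2=\sum_iw_jw_k\,\mu_i .
\]
From \eqref{eq:structure} we get $d\sigma_n=0$, $d\mu_i=0$ and
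\[
 d(\beta_i\alpha_i)=\sigma_0+\sigma_i-\sigma_j-\sigma_k,\qquad
 d\hat\sigma_0=\mu_1+\mu_2+\mu_3,\qquad d\hat\sigma_i=\mu_i-\mu_j-\mu_k .
\]
Since $Q_n\hat\sigma_n\w P_n\sigma_n\w dt$ is the volume form for each $n$,
\[
 *T=dt\w\sum_n\frac{P_n}{Q_n}\,\sigma_n .
\]
This form is closed, and so is $T$. Writing $d_N$ for the differential along $N$,
we also have
\[
 d\vp=dt\w(\partial_t\Omega^+-d_N\omega),\qquad
 d{*\vp}=dt\w\big(\tfrac12\partial_t\omega^2+d_N\Omega^-\big).
\]
Set $\theta=\lambda\,dt$. Comparing the coefficients of $dt\w\mu_i$ shows that
\eqref{eq:s3} is the equation $d{*\vp}=\theta\w*\vp$. Comparing those of
$dt\w\sigma_n$ shows that \eqref{eq:s1}--\eqref{eq:s2} is the equation
$\theta\w\vp-d\vp=*T$. Finally $d\vp\w\vp=0$, because the product of any two of
the $\sigma_n$ vanishes. Theorem~\ref{thm:FI} now gives $T_\vp=T$.
\end{proof}

\section{Reduction to a scalar equation}\label{sec:scalar}

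We consider two cases, labelled by $m\in\{1,2\}$ and depending on positive
functions $x(t),y(t)$:
\begin{equation}\label{eq:cases}
\begin{aligned}
 m=1:&\quad a_1=a_2=a_3=\sqrt x,\quad b_1=b_2=b_3=\sqrt y;\\
 m=2:&\quad a_1=1,\quad b_1=\sqrt x,\quad a_2=a_3=b_2=b_3=\sqrt y.
\end{aligned}
\end{equation}
Left translations by $\SU(2)^2$ preserve $\vp$. The diagonal $\SU(2)$, acting on
the right, rotates the triples $(\alpha_i)$ and $(\beta_i)$ by the same element
of $\SO(3)$. For $m=1$ all these rotations preserve $\omega$ and $\Omega^\pm$,
and for $m=2$ the rotations about the first axis do. Hence $\vp$ is invariant
under $\SU(2)^3$ if $m=1$, and under $\SU(2)^2\times\U(1)$ if $m=2$.

\begin{proposition}\label{prop:scalar}
Let $\gamma=m^2/2$, and let $q\colon\R\to[\frac13,\frac23]$ solve
\eqref{eq:intro}. Put
\begin{equation}\label{eq:subst}
 x=1+mq\,\ee^s,\qquad y=1+\ee^s,\qquad dt=\frac{\sqrt x}{2q}\,ds .
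\end{equation}
Then \eqref{eq:ansatz} and \eqref{eq:cases} define a complete strong
$\G_2T$-structure $\vp_m$ on $M$ with torsion $T$.
\end{proposition}

\begin{proof}
Since $dt/ds\geq\frac34$, the map $s\mapsto t$ is a diffeomorphism of $\R$. The
function $t$ is proper on $M$ and $|dt|=1$, so $g$ is complete. It remains to
verify \eqref{eq:s1}--\eqref{eq:s3}. We multiply these equations by $\sqrt x$ and
write
\[
 X=\sqrt x\,(\log\sqrt x)',\qquad Y=\sqrt x\,(\log\sqrt y)',\qquad
 L=\sqrt x\,\lambda .
\]
If $m=1$, then $w_i=\sqrt{xy}$, $P_0=y\sqrt y$, $P_i=x\sqrt y$, $Q_0=x\sqrt x$
and $Q_i=y\sqrt x$. The equations read
\[
 3Y-L=\frac{3x}y-\frac1x,\qquad 2X+Y-L=1+\frac1y,\qquad 2X+2Y-L=1+\frac xy,
\]
and their solution is
\begin{equation}\label{eq:m1}
 X=\frac{(x+1)(y-x)}{2xy},\qquad Y=\frac{x-1}y,\qquad L=\frac1x-\frac3y .
\end{equation}
If $m=2$, then $w_1=\sqrt x$, $w_2=w_3=y$, $P_0=P_1=Q_2=Q_3=y\sqrt x$ and
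$P_2=P_3=Q_0=Q_1=y$. Again only three distinct equations remain, namely
\[
 X+2Y-L=2,\qquad 2Y-L=\frac{x+1}y,\qquad 4Y-L=\frac{2x}y,
\]
and their solution is
\begin{equation}\label{eq:m2}
 X=\frac{2y-x-1}y,\qquad Y=\frac{x-1}{2y},\qquad L=-\frac2y .
\end{equation}
In each case we take the formula for $L$ as the definition of $\lambda$. The
substitution \eqref{eq:subst} gives $Y=q\,\ee^s/y=(x-1)/(my)$, as required. With
a dot denoting $d/ds$, it turns the equation for $X$, in both cases, into
\[
 \frac{m\,\ee^s\,q(q+\dot q)}{x}
 =\frac{m\,\ee^s(1-q)(1+\gamma q\,\ee^s)}{xy}.
\]
Solving for $\dot q$ gives \eqref{eq:intro}.
\end{proof}

The next lemma contains all the analysis that we need. Write \eqref{eq:intro} as
\[
 \dot q=F(s,q):=(1-\chi)F_-(q)+\chi F_+(q),\qquad \chi=\frac{\ee^s}{1+\ee^s},
\]
where $F_-(q)=q^{-1}-1-q$ and $F_+(q)=\gamma-(1+\gamma)q$. These functions are
strictly decreasing on $I=[\frac13,\frac23]$. Their zeros are
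\[
 q_-=\frac{\sqrt5-1}2\in\big(\tfrac13,\tfrac23\big),\qquad q_+=\frac m3\in I .
\]

\begin{lemma}\label{lem:ode}
Equation \eqref{eq:intro} has a solution $q\colon\R\to I$. For either choice of
sign, $q-q_\pm$ and all its derivatives are $O(\ee^{\mp s})$.
\end{lemma}

\begin{proof}
We have $F(s,\frac13)>0>F(s,\frac23)$ for all $s$, so a solution starting in $I$
exists and stays in $I$ at all later times. Let $I_n$ be the set of values at
$s=0$ of the solutions starting in $I$ at $s=-n$. The sets $I_n$ are non-empty,
compact and nested. Any point of their intersection is the value at $0$ of a
solution $q\colon\R\to I$.

Fix a sign and let $u=q-q_\pm$. Then
\begin{equation}\label{eq:linear}
 \dot u+Ku=F(s,q_\pm),\qquad
 K=(1-\chi)\Big(1+\frac1{qq_\pm}\Big)+\chi(1+\gamma)\geq\frac32 .
\end{equation}
The right-hand side is $\chi F_+(q_-)$ or $(1-\chi)F_-(q_+)$. As
$\dot\chi=\chi(1-\chi)$, it is $O(\ee^{\mp s})$ on the whole of $\R$, and so are
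its derivatives. Since $u$ is bounded, we may integrate \eqref{eq:linear} from
$-\infty$ to obtain
\[
 |u(s)|\leq C\int_{-\infty}^s\ee^{-\frac32(s-\xi)}\,\ee^{\mp\xi}\,d\xi
 \leq 2C\ee^{\mp s}.
\]
The pair $(\chi,q)$ solves a smooth autonomous system and stays in the compact
set $[0,1]\times I$, so all derivatives of $K$ are bounded. Differentiating
\eqref{eq:linear} repeatedly now gives the same estimate for every derivative
of $u$.
\end{proof}

From now on $\vp_m$ is the structure given by this solution, and $g_m$ is its
metric.

\section{The asymptotic geometry}\label{sec:ends}

In this section the symbol $\simeq$ means equality up to a factor $1+\epsilon(s)$,
where $\epsilon$ and all its derivatives are $O(\ee^{-|s|})$ on the end under
consideration. This relation is compatible with products, quotients and square
roots.

\subsection{The cylindrical end}

Let $s\to-\infty$ and put $r=s/(2q_-)=s/(\sqrt5-1)$. By \eqref{eq:subst} and
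Lemma~\ref{lem:ode},
\[
 x\simeq1,\qquad y\simeq1,\qquad dt\simeq dr .
\]
Let $\vp_{\mathrm{cyl}}$ be given by \eqref{eq:ansatz} with $a_i=b_i=1$ and
$t=r$. Its metric
\[
 g_{\mathrm{cyl}}=dr^2+2\sum_{a=1}^6(e^a)^2
\]
is the cylinder over a bi-invariant metric on $S^3\times S^3$. The orthonormal
co-framing $dr,\alpha_i,\beta_i$ has constant structure functions. Hence, with
norms and covariant derivatives taken with respect to $g_{\mathrm{cyl}}$,
\begin{equation}\label{eq:cyl}
 |\nabla^\ell(\vp_m-\vp_{\mathrm{cyl}})|+|\nabla^\ell(g_m-g_{\mathrm{cyl}})|
 =O\big(\ee^{(\sqrt5-1)r}\big)\qquad\text{for all }\ell\geq0 .
\end{equation}

\subsection{The AC and ALC ends}

Let $s\to+\infty$ and put $\rho=\sqrt3\,\ee^{s/2}$. Since $q_+=m/3$,
\eqref{eq:subst} and Lemma~\ref{lem:ode} give
\begin{equation}\label{eq:plus}
 \sqrt x\simeq\frac{m\rho}3,\qquad \sqrt y\simeq\frac\rho{\sqrt3},\qquad
 dt\simeq d\rho .
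\end{equation}
Let $(\vp_\infty,g_\infty)$ be the structure obtained by replacing
$(t,\sqrt x,\sqrt y)$ with $(\rho,m\rho/3,\rho/\sqrt3)$. For $m=1$,
\begin{equation}\label{eq:AC}
 g_\infty=d\rho^2+\rho^2\sum_i\big(\tfrac19\alpha_i^2+\tfrac13\beta_i^2\big)
\end{equation}
is the torsion-free $\G_2$ cone of Bryant and Salamon \cite{BS}. For $m=2$,
\begin{equation}\label{eq:ALC}
 g_\infty=\alpha_1^2+d\rho^2+\rho^2\Big(\tfrac49\beta_1^2
 +\tfrac13(\alpha_2^2+\alpha_3^2+\beta_2^2+\beta_3^2)\Big).
\end{equation}
Here $\alpha_1$ is a multiple of a connection form for the right $\U(1)$-action.
Thus \eqref{eq:ALC} is a circle bundle with fibres of constant length over a
cone, namely the Calabi--Yau cone over $N/\U(1)=T^{1,1}$ of \cite{CdO}.

\begin{lemma}\label{lem:ends}
With norms and covariant derivatives taken with respect to $g_\infty$,
\begin{equation}\label{eq:rate}
 |\nabla^\ell(\vp_m-\vp_\infty)|+|\nabla^\ell(g_m-g_\infty)|=O(\rho^{-2-\ell})
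 \qquad\text{for all }\ell\geq0 .
\end{equation}
Thus this end is AC for $m=1$ and ALC for $m=2$, and the curvature of $g_m$ tends
to zero along it.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the link of the cone, so that $\Sigma=N$ or $N/\U(1)$. Cover it
by finitely many patches $U$, with orthonormal co-framings $\{\varepsilon^a\}$
that extend smoothly to $\overline U$. Then $d\rho$ and the $\rho\varepsilon^a$,
together with $\alpha_1$ when $m=2$, form an orthonormal co-framing for
$g_\infty$. Say that a function on $\{\rho\geq1\}\times U$ has order $\nu$ if it
and all its iterated derivatives by $\rho\partial_\rho$ and along $U$ are
$O(\rho^\nu)$. Each vector of the dual frame lowers the order by one. The
structure functions have order $-1$; for $m=2$ this uses the fact that
$d\alpha_1$ is pulled back from $\Sigma$. So the Christoffel symbols have order
$-1$. It follows that $\nabla$ lowers the order of the components of a tensor by
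one, and that $g_\infty$ has curvature $O(\rho^{-2})$.

As $\rho\partial_\rho=2\partial_s$, the errors $\epsilon$ in \eqref{eq:plus} have
order $-2$. Therefore the components of $\vp_m-\vp_\infty$ and $g_m-g_\infty$
have order $-2$. For $m=2$, note that the forms with indices $2$ and $3$ enter
$\vp_2$ and $g_2$ only through
\[
 \beta_2\alpha_2+\beta_3\alpha_3,\qquad
 (\beta_2+\ii\alpha_2)\w(\beta_3+\ii\alpha_3),\qquad
 \alpha_2^2+\alpha_3^2+\beta_2^2+\beta_3^2,
\]
each multiplied by $y$, and that these tensors and $\beta_1$ are pulled back from
$\Sigma$. This proves \eqref{eq:rate}. The cases $\ell\leq2$ show that the
curvature of $g_m$ is also $O(\rho^{-2})$.
\end{proof}

\section{Holonomy and Ricci curvature}\label{sec:hol}

We recall three classical theorems about a complete, simply connected Riemannian
manifold; see also \cite{Besse}.
\begin{enumerate}
\item[(a)] If the holonomy representation is reducible, then the manifold is a
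Riemannian product of two factors of positive dimension (de Rham \cite{dR}).
\item[(b)] If $\Ric\geq0$ and there is a geodesic line, that is, a geodesic
defined on $\R$ which minimises between any two of its points, then the manifold
splits off a factor $\R$ isometrically (Cheeger--Gromoll \cite{CG}).
\item[(c)] In dimension $7$, if the manifold is irreducible and not locally
symmetric, then its holonomy group is $\SO(7)$ or $\G_2$ (Berger \cite{Berger}).
In the latter case it is Ricci-flat (Bonan \cite{Bonan}).
\end{enumerate}

\begin{proposition}\label{prop:hol}
Let $N$ be a closed, simply connected $6$-manifold, and let $g=dt^2+g_t$ be a
metric on $M=\R\times N$ whose curvature tends to zero uniformly as
$t\to+\infty$. Then $\Ric^g(v,v)<0$ for some tangent vector $v$, and
$\Hol(g)=\SO(7)$.
\end{proposition}

\begin{proof}
The metric is complete and $t$ is $1$-Lipschitz. We first show that $M$ is not a
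Riemannian product $M_1\times M_2$ with factors of positive dimension.

Suppose that both factors are non-compact. The level set $\{t=0\}$ lies in a
product $C_1\times C_2$ of compact sets. The complement of $C_1\times C_2$ is
connected, since it is the union of the slices $\{p_1\}\times M_2$ with
$p_1\notin C_1$ and $M_1\times\{p_2\}$ with $p_2\notin C_2$, and each slice of
one kind meets each slice of the other. But on this complement $t$ takes both
signs without vanishing, which is absurd.

Suppose instead that one factor, say $M_1$, is compact. Being simply connected,
it is not flat. So there are $p\in M_1$ and $c>0$ with $|\Rm^g|\geq c$ along
$\{p\}\times M_2$. Every point of $M$ is within distance
$\operatorname{diam}M_1$ of this slice. Hence $t$ is unbounded above on the
slice, contradicting the decay of the curvature.

By (a), $g$ is irreducible. The curves $\R\times\{\mathrm{pt}\}$ are geodesic
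lines, so by (b) the Ricci curvature is negative in some direction. In particular
$|\Rm^g|$ is not identically zero. As it tends to zero along one end, it is not
constant, and $g$ is not locally symmetric. Now (c) gives $\Hol(g)=\SO(7)$.
\end{proof}

We can now state the main result in its precise form.

\begin{theorem}\label{thm:main}
For $m=1,2$, the form $\vp_m$ is a complete strong $\G_2T$-structure on
$\R\times S^3\times S^3$ with harmonic torsion $-4(e^{123}+e^{456})$. It is
asymptotically cylindrical as $t\to-\infty$, with the estimate \eqref{eq:cyl}.
The structure $\vp_1$ is $\SU(2)^3$-invariant and AC with model \eqref{eq:AC},
and $\vp_2$ is $\SU(2)^2\times\U(1)$-invariant and ALC with model \eqref{eq:ALC},
both with the estimate \eqref{eq:rate} as $t\to+\infty$. In both cases
$\Hol(g_m)=\SO(7)$ and $\Ric^{\nabla^T}\neq0$.
\end{theorem}

\begin{proof}
Existence, completeness, invariance and the statement on the torsion were proved
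in Sections~\ref{sec:ansatz} and~\ref{sec:scalar}, and the asymptotics in
Section~\ref{sec:ends}. By Lemma~\ref{lem:ends}, Proposition~\ref{prop:hol}
applies to $g_m$. It gives $\Hol(g_m)=\SO(7)$ and a vector $v$ with
$\Ric^{g_m}(v,v)<0$. Then $\Ric^{\nabla^T}(v,v)<0$ by \eqref{eq:ric}.
\end{proof}

\begin{remark}
These are the structures of \cite{FF2}. The planar systems studied there are
\eqref{eq:m1} with $(f,h)=(\sqrt x,\sqrt y)$, after the homothety $g\mapsto g/4$,
and \eqref{eq:m2} with $(h,f)=(\sqrt x,\sqrt y)$. The homothety changes the
torsion of $\vp_1$ to $-(e^{123}+e^{456})$. Our orbits leave $(1,1)$ with
$f,h>1$, so they are the unstable branches selected in \cite{FF2}. The rate in
\eqref{eq:rate} is $-2$, rather than the rate $-1$ stated there, only because we
use $\rho$ in place of $t$ as the radial coordinate of the model.
\end{remark}

\end{document}
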